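# A neutral polyampholyte of fixed sequence in an ionic solution: the exact phase diagram at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutral polyampholyte (PA) with a frozen sequence of charges is studied in an infinite reservoir of explicit salt ions. We let the chain length go to infinity and then the Coulomb coupling to zero. We prove that the free energy per monomer converges to the minimum, over the density, of the random phase expression. This holds for almost every realization of any bounded, neutral, ergodic sequence. Below an explicit, sequence-dependent value of the excluded volume, almost all the monomers form a liquid of uniform density. Above it the chain is dilute. For charge correlations that decay as $n^{-\alpha}$, the globule density vanishes linearly at the $\theta$ point if $\alpha>1/2$, and with exponent $(2-2\alpha)/(4\alpha-1)$ if $1/4<\alpha<1/2$. For $\alpha\le 1/4$ there is no $\theta$ point, and the globule survives at every salt concentration.

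## I. INTRODUCTION

A flexible polymer is a swollen coil when its monomers repel and a globule when they attract. The two states meet at the $\theta$ point, where the effective second virial coefficient changes sign. For a polyampholyte, which carries charges of both signs, this coefficient is hard to obtain. The Coulomb force has a long range and is screened by the chain itself as well as by the salt. Moreover, the order of the charges along the chain is frozen.

Edwards, King and Pincus [1] treated a neutral PA as a drop of Debye–Hückel (DH) electrolyte and concluded that it collapses. Higgs and Joanny [2] added salt and found an attractive correction to the second virial coefficient. Diehl, Barbosa and Levin [3] included the size of the ions and Bjerrum association. They obtained the $\theta$ temperature as a function of the salt density and predicted a second extended state at low temperature. In this approach the chain is placed in a uniform sphere and its charges are correlated as if they were free ions.

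The sequence was brought in through the random phase approximation (RPA) [4], first for correlated random chains [5] and later for disordered proteins [6]. The most complete diagrams of states that we know are those for Markov sequences, with and without salt [7]. Ion association [8] and, for homopolymers, higher loop terms [9] have also been added. These calculations truncate a formal expansion about a homogeneous state. They do not bound the error, and they do not show that the chain chooses such a state.

Rigorous results are much more limited. Kennedy [10] and Fontaine [11] established the DH limit for charge-symmetric electrolytes, which contain no polymer. For charged chains, a collapse transition has been proved when the charges are annealed and interact only on contact [12]. A recent account describes the quenched version of even that model as largely open [13].

In this work we obtain the weak-coupling phase diagram from the partition function of a quenched chain with Coulomb forces and explicit ions. We use no closure, no ansatz for the conformation and no average over sequences. The limiting formula is the RPA expression of Refs. [4–7], and it reduces to the DH theory of Refs. [2,3] for uncorrelated charges. What is new is the proof that it is exact, and the proof that the collapsed chain has a uniform density. To our knowledge, the results for slowly decaying correlations are also new.

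Section II defines the model. The two theorems are stated and proved in Sec. III, with four lemmas whose proofs are in the Appendices. Section IV describes the phase diagram, and Sec. V states the limits of the result.

## II. DESCRIPTION OF THE MODEL

### A. The chain and the salt

The chain has $N$ monomers. Their valences $q_i\in[-1,1]$ are the first $N$ terms of a fixed infinite sequence. The solvent is a uniform dielectric with Bjerrum length $\ell_B$, and it contains a 1:1 salt. We fix a unit of length, measure energies in $k_BT$, and define the coupling $\epsilon=4\pi\ell_B$. We make three assumptions.

1. The sequence is neutral: $N^{-1}\sum_{i\le N}q_i\to0$.

2. The sequence is homogeneous. For every $n\ge0$ there is a number $\gamma_n$ such that
$$
\lim_{l\to\infty}\limsup_{N\to\infty}\frac1N\sum_{i\le N}\Big|\frac1l\sum_{s=0}^{l-1}q_{i+s}q_{i+s+n}-\gamma_n\Big|=0 .\tag{1}
$$
We suppose that $f\equiv\gamma_0>0$. For valences $0,\pm1$, $f$ is the fraction of charged monomers.

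3. Each monomer and each ion is a Gaussian cloud $\chi$, with $\hat\chi(k)=e^{-\sigma^2k^2/2}$, as in field-theoretic simulations [14]. The ions have no excluded volume.

By the ergodic theorem, the first two assumptions hold for almost every realization of a stationary ergodic sequence of mean zero. They also hold for neutral periodic sequences.

### B. Free energy

**a. Elastic term.** Let $X_t$ be a Brownian motion in $\mathbb R^3$ with variance $a^2t$ per coordinate. The monomers are at $x_i=X_{i-1/2}$, so that they form a Gaussian bead-spring chain. The average over $X$ is denoted by $\mathbb E$.

**b. Excluded volume.** The reduced monomer density and the repulsive energy are
$$
\rho_N(x)=\epsilon\sum_i\chi(x-x_i),\qquad U=\frac v2\int\rho_N^2\,dx .\tag{2}
$$
The bare second virial coefficient is therefore $W_1=\epsilon^2v$.

**c. Electrostatic term.** For $b\ge0$ and a charge distribution $Q$, let
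$$
\hat C_b(k)=\frac1{k^2e^{\sigma^2k^2}+b},\qquad \|Q\|_b^2=\iint C_b(x-x')\,dQ(x)\,dQ(x').\tag{3}
$$
Here $C\equiv C_0$ is the Coulomb potential between two clouds. For $b>0$, $C_b$ is a Schwartz function.

The charge of the chain is $Q=\sqrt\epsilon\sum_iq_i\delta_{x_i}$. The ions in a box $\Lambda$ have charge $I=\sqrt\epsilon\sum\pm\delta_z$, where the positions $z$ for each sign form a Poisson process of intensity $c/2\epsilon$. Their grand partition function is
$$
\Xi_\Lambda(Q)=\mathbb E_I\,e^{-\|Q+I\|_0^2/2}.\tag{4}
$$
Let $\phi$ be the centered Gaussian field with covariance $C$. The sine-Gordon transformation gives
$$
\frac{\Xi_\Lambda(Q)}{\Xi_\Lambda(0)}=\langle\cos\phi(Q)\rangle_\Lambda ,\tag{5}
$$
where the Gaussian measure is weighted by $\exp[(c/\epsilon)\int_\Lambda(\cos\sqrt\epsilon\,\phi-1)\,dx]$.

In this measure, any two functions $\cos\phi(Q)$ and $\cos\phi(Q')$ have nonnegative covariance [15]. Hence (5) increases with $\Lambda$ to a translation-invariant limit $\Omega(Q)\in(0,1]$. The same monotonicity shows that the salt density is $(c/\epsilon)[1+O(\epsilon)]$, so the inverse Debye length is $\kappa=\sqrt c$ to leading order. The partition function of the chain in the infinite reservoir is
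$$
Z_N=\mathbb E\big[e^{-U}\Omega(Q)\big].\tag{6}
$$
The parameters $a,\sigma,c,v>0$ are held fixed as $\epsilon\to0$.

**d. Variational function.** Write $\int_k=\int d^3k/(2\pi)^3$ and $r=e^{-a^2k^2/2}$, and define
$$
S(k)=\sum_{n\in\mathbb Z}\gamma_{|n|}r^{|n|},\qquad V(k)=S(k)\hat C_c(k).\tag{7}
$$
The sequence $\gamma_{|n|}$ is positive definite, so $S$ is the Poisson integral of a measure of mass $f$. Therefore
$$
f\tanh(a^2k^2/4)\le S(k)\le f\coth(a^2k^2/4),
$$
and $V$ is integrable. For $\rho\ge 0$ let
$$
\mathcal F(\rho)=\frac v2\rho+\frac1{2\rho}\int_k\ln(1+\rho V)=\frac v2\rho+\frac12\int_k\int_0^1\frac{V\,dt}{1+t\rho V}.\tag{8}
$$
The second form shows that $\mathcal F$ is strictly convex. It has a unique minimizer $\rho_*\ge0$, and we put $\mathcal F_*=\mathcal F(\rho_*)$. Since $\mathcal F'(0^+)=(v-v_\theta)/2$, where
$$
v_\theta=\frac12\int_kV^2\in(0,\infty],\tag{9}
$$
we have $\rho_*>0$ exactly when $v<v_\theta$.

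## III. THERMODYNAMICS OF THE SYSTEM

**Theorem 1.** *For every sequence that satisfies assumptions 1 and 2,*
$$
\lim_{\epsilon\to0}\ \limsup_{N\to\infty}\Big|-\frac{\ln Z_N}{\epsilon N}-\mathcal F_*\Big|=0 .\tag{10}
$$

**Theorem 2.** *For every $\tau>0$ there is $\eta>0$ with the following property. For all small $\epsilon$ and all $N\ge N_0(\epsilon)$, with Gibbs probability at least $1-e^{-\eta\epsilon N}$:*

*(i) if $v\ge v_\theta$, then $\int\rho_N^2\le\tau\epsilon N$;*

*(ii) if $v<v_\theta$, there is a region $\mathcal A$ such that $\int|\rho_N-\rho_*1_{\mathcal A}|\le\tau\epsilon N$.*

Since $\int\rho_N=\epsilon N$, case (i) says that a typical monomer sees a vanishing reduced density. Case (ii) says that almost all the monomers fill a volume close to $\epsilon N/\rho_*$ uniformly.

For a positive trace-class operator $A$, write $D(A)=\frac12\ln\det(1+A)$. This function is increasing, concave and 1-Lipschitz in the trace norm $\|\cdot\|_1$. We use the same symbol for a function of $k$ and the corresponding Fourier multiplier. Constants $K$ do not depend on $\epsilon$, $N$ or the integer $m$ introduced below, while constants in $O(\cdot)$ may depend on $m$.

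The proofs rest on three inequalities.

**Lemma 1.** *Let $\phi$ be the standard Gaussian field on a real Hilbert space. Let $\nu_0,\nu_1$ be finite measures on the ball $\|\zeta\|\le\delta\le1/2$. Put $\Sigma_i=\int\zeta\otimes\zeta\,d\nu_i$ and $Y(\nu)=\mathbb E_\phi\exp\int[\cos\phi(\zeta)-1]\,d\nu$. Then*
$$
\ln\frac{Y(\nu_0+\nu_1)}{Y(\nu_0)}\le-(1-\delta^2)\,[D(\Sigma_0+\Sigma_1)-D(\Sigma_0)].
$$

**Lemma 2.** *For nonnegative integrable functions $\rho(x)$ and $V(k)$,*
$$
D(V^{1/2}\rho V^{1/2})\ge\frac12\int dx\int_k\ln[1+\rho(x)V(k)].
$$

**Lemma 3.** *Let $\omega_1,\dots,\omega_J$ be independent, and let $\xi_j(\omega_j)$ be centered vectors in a real Hilbert space with $\|\xi_j\|\le\delta\le1/16$. Let $\mu$ be a fixed vector. Let $U$ be a sum of nonnegative functions, each depending on at most two of the $\omega_j$. Put $\Sigma=\sum_j\mathbb E\,\xi_j\otimes\xi_j$ and $\Gamma=\sum_{j,l}\mathbb E|\langle\xi_j,\xi_l'\rangle|$, where $\xi'$ is an independent copy of $\xi$. Then, with a universal constant $K$,*
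$$
-\ln\mathbb E\,e^{-\|\mu+\sum\xi_j\|^2/2-U}\le(1+K\sqrt\delta)\Big[D(\Sigma)+\tfrac12\|\mu\|^2+\mathbb EU\Big]+K\delta^{5/2}\Gamma .
$$

Lemmas 1 and 2 are proved in Appendix A, and Lemma 3 in Appendix B. Lemma 3 requires no symmetry of the $\xi_j$, which is what allows us to treat a frozen sequence.

We cut the chain into strands of $m$ monomers and condition on the skeleton $y=(X_{jm})_j$, a device taken from Ref. [16]. Given $y$, the strands are independent bridges. The charge of strand $j$ is denoted by $Q_j$. We take $N$ to be a multiple of $m$, since a shorter last strand changes the estimates by terms that are bounded in $N$.

### A. Lower bound on the free energy

Choose $M>\rho_*+1$ such that $vM/2\ge\mathcal F_*+1$. Choose a smooth radial function $0\le u(k)\le1$ whose support is compact and avoids $k=0$. Let $\pi_i$ be the density of $x_i$ given $y$, and put
$$
\Pi_j=\sum_{i\in j}\pi_i,\qquad\bar\rho=\epsilon\sum_j\Pi_j,\qquad w=\min(\bar\rho,M).
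$$

**a. Excluded volume.** Completing the square gives
$$
U=\sum_jU_j-\frac v2\int w^2+R_1,\qquad R_1=\frac v2\int(\rho_N-w)^2,
$$
where $U_j=\epsilon v\sum_{i\in j}(\chi*w)(x_i)$ lies in $[0,\epsilon mvM]$. Consequently
$$
\sum_j\ln\mathbb E[e^{-U_j}|y]\le-v\int(\chi*\bar\rho)\,w+O(\epsilon^2N).
$$
Let $\mathbb E_j$ be the law of strand $j$, given $y$, reweighted by $e^{-U_j}$. Its density with respect to the bridge law is at least $e^{-\epsilon mvM}$.

**b. Electrostatic term.** Let $Q_j'$ be an independent copy of $Q_j$ given $y$, and let $\beta=e^{-2\epsilon mvM}$. The inequality $|z|\le e^{(|z|^2-1)/2}$ gives
$$
\big|\mathbb E_je^{i\phi(Q_j)}\big|\le\exp\Big(\frac\beta2\,\mathbb E\big[\cos\phi(Q_j-Q_j')-1\,\big|\,y\big]\Big).
$$
Each strand is thus bounded by a charge-symmetric gas of molecules $Q_j-Q_j'$.

We represent a charge $Q$ by the function $C^{1/2}Q\in L^2$ and apply Lemma 1 with $\delta=2m\sqrt{\epsilon C(0)}$. The measure $\nu_0$ describes the salt in $\Lambda$, and $\nu_1$ is $\beta/2$ times the sum of the laws of the molecules. Then $\Sigma_1$ is $\beta$ times the sum of the covariances of the strands, and $\Sigma_0=cC^{1/2}1_\Lambda C^{1/2}\le cC$. It follows that $(1+\Sigma_0)^{-1}\ge u^2(1+cC)^{-1}$, and hence
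$$
D(\Sigma_0+\Sigma_1)-D(\Sigma_0)=D\big(\Sigma_1^{1/2}(1+\Sigma_0)^{-1}\Sigma_1^{1/2}\big)\ge\beta D\Big(\epsilon\sum_jB_j\Big).
$$
Here $B_j$ is the covariance, given $y$, of $\sum_{i\in j}q_ih(\cdot-x_i)$, with $\hat h=u\,\hat C_c^{1/2}$.

This bound does not depend on $\Lambda$. Since $\operatorname{tr}B_j\le m^2C(0)$, letting $\Lambda\uparrow\mathbb R^3$ gives
$$
\ln\mathbb E\big[e^{-U+R_1}\Omega(Q)\,\big|\,y\big]\le\frac v2\int w^2-v\int(\chi*\bar\rho)w-D\Big(\epsilon\sum_jB_j\Big)+O(\epsilon^2N).\tag{11}
$$

**c. Local form.** The sequence enters through the following lemma, proved in Appendix C.

**Lemma 4.** *Let $G=uV^{1/2}$ and $\Delta_j=\|B_j-G\Pi_jG\|_1+vM\|\chi*\Pi_j-\Pi_j\|_{L^1}$. Then*
$$
\lim_{m\to\infty}\limsup_{N\to\infty}\frac1N\sum_j\mathbb E\Delta_j=0 .
$$

By Lemma 2, the right side of (11) is at most
$$
-\int dx\Big[v\Big(\bar\rho w-\frac{w^2}2\Big)+\frac12\int_k\ln(1+\bar\rho\,u^2V)\Big]+\epsilon\sum_j\Delta_j+O(\epsilon^2N).
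$$
Define $g(\rho)=\mathcal F(\rho)-\mathcal F_*$ for $\rho\le M$ and $g(\rho)=1$ for $\rho>M$. Put $\eta_u=\frac12\int_k(1-u^2)V$. Where $\bar\rho\le M$, the square bracket is at least $\bar\rho\,[\mathcal F(\bar\rho)-\eta_u]$. Elsewhere it is at least $vM\bar\rho/2$. In both cases it is at least $\bar\rho\,[\mathcal F_*+g(\bar\rho)-\eta_u]$.

Each $\Delta_j$ is bounded for fixed $m$ and depends only on $y_j-y_{j-1}$. The $\Delta_j$ are therefore independent, and
$$
\ln\mathbb E\,e^{\epsilon\sum_j\Delta_j}\le\epsilon\sum_j\mathbb E\Delta_j+O(\epsilon^2N).
$$
Given $\eta>0$, we choose first $u$, then $m$, and then $\epsilon$. For large $N$ we obtain
$$
\mathbb E\big[e^{-U+R}\,\Omega(Q)\big]\le e^{-\epsilon N(\mathcal F_*-\eta)},\qquad R=R_1+\int\bar\rho\,g(\bar\rho)\ge0 .\tag{12}
$$
Dropping $R$ proves one half of Theorem 1.

### B. Upper bound on the free energy

Fix $\rho>0$, $0<b<c$ and $m$. Let $\Lambda_0$ be a cube of side $L=(\epsilon N/\rho)^{1/3}$, and let $\Lambda$ be the concentric cube of side $L+2\sqrt L$. In this subsection $o(\cdot)$ refers to $N\to\infty$ at fixed $\epsilon$, and $K$ may depend on $b$ and $\rho$.

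**a. Confinement.** By translation invariance we may start $X$ uniformly in $\Lambda_0$. We observe it at the times $\frac12\mathbb Z$ and require it to be in $\Lambda_0$ at these times. We then change the reference measure to Brownian motion reflected in $\Lambda_0$. This adds to the energy a term $U_L=\sum\ln(p^L/p)$, where $p^L$ and $p$ are the reflected and free transition densities for one half step.

The method of images gives $1\le p^L/p\le K$. Thus $\int p^L\ln(p^L/p)\le K\int_{\Lambda_0}(p^L-p)$, whose average over the starting point is $O(1/L)$. So $U_L$ is a sum of nonnegative single-strand terms, and $\mathbb EU_L=o(N)$. For the rest of this subsection, $\mathbb E$ refers to the reflected motion.

**b. The salt.** We use $\Omega(Q)\ge\Xi_\Lambda(Q)/\Xi_\Lambda(0)$. Lemma 1 with $\nu_0=0$, followed by Lemma 2, gives
$$
\ln\Xi_\Lambda(0)\le-[1-\epsilon C(0)]\frac{|\Lambda|}2\int_k\ln(1+c\hat C).\tag{13}
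$$

In the numerator we split the salt into two independent gases, of total intensities $(c-b)/\epsilon$ and $b/\epsilon$. We require the first gas to consist of exactly $N_s=\lfloor(c-b)L^3/\epsilon\rfloor$ ions, all in $\Lambda_0$. This event has probability $e^{-o(N)}$. Given it, these ions are independent, uniform in $\Lambda_0$ and of random sign. Let $Q^+$ be their charge together with that of the chain.

The second gas is used to cut off the Coulomb tail. Let $\bar I=-bC_b*Q^+$. In Fourier space one checks that
$$
\|Q^++\bar I\|_0^2+b^{-1}\int\bar I^2=\|Q^+\|_b^2 .
$$
As a trial state for this gas, take Poisson intensities $(b/2\epsilon)e^{\pm\psi(x)}$ in $\Lambda$, with $\sinh\psi=\sqrt\epsilon\,\bar I/b$. Its mean charge is $\bar I1_\Lambda$. Its relative entropy is
$$
\frac b\epsilon\int_\Lambda(\psi\sinh\psi-\cosh\psi+1)\le\frac1{2b}\int\bar I^2 .
$$
Its mean energy is
$$
\tfrac12\|Q^++\bar I1_\Lambda\|_0^2+\tfrac12bC(0)\int_\Lambda\cosh\psi,\qquad\text{where }\cosh\psi\le1+\frac{\epsilon\bar I^2}{2b^2}.
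$$
Since $C_b$ is a Schwartz function, the part of $\bar I$ outside $\Lambda$ is smaller than any power of $1/N$. The Gibbs variational principle therefore gives, uniformly in $Q^+$,
$$
-\ln\mathbb E_I\,e^{-\|Q^++I\|_0^2/2}\le\frac{\beta'}2\|Q^+\|_b^2+\frac12bC(0)|\Lambda|+o(1),\tag{14}
$$
where $\beta'=1+\epsilon C(0)$ and $I$ is the charge of the second gas.

For charges in $\Lambda_0$, periodizing $C_b$ on $\Lambda$ also causes an error smaller than any power of $1/N$. We may thus replace $\beta'\|Q\|_b^2$ by
$$
\|Q\|^2=\frac{\beta'}{|\Lambda|}\sum_k\hat C_b(k)|\hat Q(k)|^2 ,
$$
where $k$ runs over the lattice dual to $\Lambda$.

**c. The chain.** Given $y$, we apply Lemma 3 in this norm. The vectors $\xi_j$ are the centered strands and the $N_s$ ions, $\mu=\mathbb E[Q|y]$, and the energy is $U+U_L$. Here $\delta=O(\sqrt\epsilon)$. We then average over $y$, using Jensen's inequality. Four terms have to be estimated.

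The cosine expansion of the reflected kernel gives $|p_t^L-L^{-3}|\le Kt^{-3/2}$. For any integrable function $F$ and $i\ne i'$, it follows that
$$
\big|\mathbb EF(x_i-x_{i'})-\bar F\big|\le K\|F\|_{L^1}|i-i'|^{-3/2},\tag{15}
$$
where $\bar F=L^{-6}\iint_{\Lambda_0^2}F(x-x')$ satisfies $|\bar F|\le\|F\|_{L^1}/L^3$. Taking $F=\chi*\chi$ gives the first estimate,
$$
\mathbb EU\le\epsilon N\,[v\rho/2+O(\epsilon)].\tag{16}
$$

In $\Gamma$, removing the centering costs at most a factor 4. Taking $F=|C_b|$ in (15), we find
$$
\mathbb E\Gamma\le K\epsilon\big[(N+N_s)^2/L^3+mN\big]=O(N).\tag{17}
$$

In $\mathbb E\|\mu\|^2$, two different strands contribute $\mathbb E\langle Q_j,Q_l\rangle$. The constant term in (15) then sums to $\epsilon\beta'\bar C_b\,[(\sum_iq_i)^2+O(N)]$, which is $o(N)$ by neutrality. The remainder in (15) sums to at most $K\epsilon m^{1/2}$ per strand.

For the diagonal terms, note that the reflected and free laws of one strand differ by $o(1)$ in total variation. The quantity $\mathbb E\|\mathbb E[Q_j|y]\|_b^2$ is continuous in total variation, because it is a second moment minus a minimal mean square error. Its free value is at most $K\epsilon m^{1/2}$ by (C1) below. Hence
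$$
\mathbb E\|\mu\|^2\le K\epsilon Nm^{-1/2}+o(N).\tag{18}
$$

Finally, the comparison with the free strand and Eq. (1) give, uniformly in $k$,
$$
\frac1{L^3}\sum_j\mathbb E|\hat Q_j(k)|^2\le\rho S_m(k)+o(1),\qquad S_m=\sum_{|n|<m}\Big(\gamma_{|n|}+\frac{|n|}m\Big)r^{|n|}.
$$
The term $|n|/m$ accounts for pairs of monomers that straddle two strands. Hadamard's inequality in the plane-wave basis, followed by Jensen's inequality, yields
$$
\mathbb ED(\Sigma)\le\frac{L^3}2\int_k\ln\big[1+\beta'\hat C_b(c-b+\rho S_m)\big]+o(N).\tag{19}
$$

**d. Sum of the terms.** The errors in Lemma 3 are $O(\epsilon^{5/4}N)$. We combine (13), (14) and (16)–(19), and let $N\to\infty$ and then $\epsilon\to0$. The upper limit of $-\ln Z_N/\epsilon N$ is at most
$$
\frac v2\rho+\frac1{2\rho}\int_k\ln\frac{1+\hat C_b(c-b+\rho S_m)}{1+c\hat C}+\frac{bC(0)}{2\rho}+Km^{-1/2}.
$$
As $m\to\infty$, $S_m\to S$ for $k\neq0$, and $S_m\le2\coth(a^2k^2/4)$, so dominated convergence applies. Also
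$$
\frac{1+\hat C_b(c-b+\rho S)}{1+c\hat C}=\frac{1+\rho V}{1+b\hat C}\le1+\rho V .
$$
Letting $m\to\infty$ and then $b\to0$ bounds the limit by $\mathcal F(\rho)$. The infimum over $\rho>0$ is $\mathcal F_*$, which completes the proof of Theorem 1. ∎

### C. Equilibrium configuration

By (12) and Theorem 1, the Gibbs average of $e^R$ is at most $e^{2\eta\epsilon N}$. Thus $R\le3\eta\epsilon N$ with probability at least $1-e^{-\eta\epsilon N}$. We work on this event.

For $0<s<1$, let $\mathcal A=\{x:|\bar\rho(x)-\rho_*|<s\}$. By strict convexity, $g(\bar\rho)\ge g_s>0$ outside $\mathcal A$. Therefore $\int_{\mathcal A^c}\bar\rho\le3\eta\epsilon N/g_s$.

If $\rho_*=0$, then
$$
\int\rho_N^2\le2\int w^2+\frac{4R_1}v\le\Big(2s+\frac{6M\eta}{g_s}+\frac{12\eta}v\Big)\epsilon N .
$$

If $\rho_*>0$, take $s<\rho_*/2$. Then $|\mathcal A|\le2\epsilon N/\rho_*$, and $w=\bar\rho$ on $\mathcal A$. The Schwarz inequality gives $\int_{\mathcal A}|\rho_N-\bar\rho|\le(2|\mathcal A|R_1/v)^{1/2}$. Since $\rho_N$ and $\bar\rho$ have the same integral,
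$$
\int|\rho_N-\rho_*1_{\mathcal A}|\le s|\mathcal A|+2(2|\mathcal A|R_1/v)^{1/2}+\int_{\mathcal A^c}\bar\rho .
$$
In both cases, choosing first $s$ and then $\eta$ small proves Theorem 2. ∎

## IV. RESULTS AND DISCUSSION

For $v<v_\theta$, the condition $\mathcal F'(\rho_*)=0$ reads
$$
v=\int_kV^2\,\Phi(\rho_*V),\qquad\Phi(x)=\int_0^1\frac{t\,dt}{(1+tx)^2}.\tag{20}
$$
The function $\Phi$ decreases from $\Phi(0)=1/2$, while $x^2\Phi(x)=\ln(1+x)-x/(1+x)$ increases. Moreover, $V$ decreases with $c$. The globule therefore swells monotonically when either $v$ or $c$ is raised. If $v_\theta$ is finite, $\rho_*$ vanishes continuously at $v_\theta$, and $v_\theta\to0$ as $c\to\infty$. No sequence has a first-order or reentrant transition in this limit.

Consider first uncorrelated charges, for which $S=f$. Letting $\sigma\to0$ after the other limits, we obtain
$$
\mathcal F(\rho)-\mathcal F(0)=\frac v2\rho-\frac{(c+f\rho)^{3/2}-c^{3/2}-\frac32f\rho\sqrt c}{12\pi\rho}.
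$$
The $\theta$ line and the swelling curve are
$$
W_{1,\theta}=\frac{\pi f^2\ell_B^2}\kappa,\qquad\frac{W_1}{W_{1,\theta}}=\frac{4(z+2)}{3(z+1)^2},\qquad z=\sqrt{1+f\rho_*/c}\,.\tag{21}
$$
The first formula is the condition of Higgs and Joanny [2], which is also the point-ion, weak-coupling form of the $\theta$ condition in Ref. [3]. Here it follows from the partition function. It holds at every $c>0$. The low-salt region without a $\theta$ point in Ref. [3] is bounded by the density of the coil, which vanishes as $N\to\infty$.

For other sequences the picture of free charges fails already at leading order, and Eq. (9) replaces (21). A Markov sequence with $\gamma_n=f\lambda^n$ has $S=f(1+\lambda r)/(1-\lambda r)$. Among all sequences of $\pm1$ charges, the alternating one attains the lower bound on $S$ and so has the smallest $v_\theta$. Randomness itself plays no role. The deterministic Rudin–Shapiro sequence is uniquely ergodic and has $\gamma_n=0$ for $n\ge1$ [17], so it has the same limiting phase diagram as a random chain.

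Slowly decaying correlations change the phase diagram qualitatively. Suppose that $\gamma_n\sim\gamma_*n^{-\alpha}$, with $\gamma_*>0$ and $0<\alpha<1$. An example is given by the signs of a stationary Gaussian sequence with covariance $(1+n^2)^{-\alpha/2}$.

**Corollary.** *For such a sequence the following statements hold at every $c>0$.*

*(i) If $\alpha>1/2$, then $\rho_*\sim3(v_\theta-v)/(2\int_kV^3)$ as $v\uparrow v_\theta$.*

*(ii) If $1/4<\alpha<1/2$, then $v_\theta$ is finite and $\rho_*\sim\mathrm{const}\cdot(v_\theta-v)^{(2-2\alpha)/(4\alpha-1)}$.*

*(iii) If $\alpha\le1/4$, then $v_\theta=\infty$, and the chain is collapsed for every $v$. If $\alpha<1/4$, then $\rho_*\sim\mathrm{const}\cdot v^{-(2-2\alpha)/(1-4\alpha)}$ as $v\to\infty$.*

*Proof.* Put $s=2-2\alpha$. Summing (7) for small $k$ gives $V\sim V_0k^{-s}$ with $V_0>0$, and $V\le Kk^{-s}$ for all $k$. Thus $\int_kV^2$ is finite exactly when $\alpha>1/4$, and $\int_kV^3$ is finite exactly when $\alpha>1/2$.

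When $v_\theta$ is finite, (20) gives
$$
v_\theta-v=\rho_*^{-2}\int_k\Psi(\rho_*V),\qquad\Psi(x)=x^2\big[\tfrac12-\Phi(x)\big].
$$
The function $\Psi$ is increasing. It satisfies $\Psi\le\min(x^2/2,\,2x^3/3)$, and $\Psi\sim2x^3/3$ as $x\to0$. Dominated convergence proves (i).

For $1<s<3/2$, substitute $k=(\rho_*V_0)^{1/s}p$. Dominated convergence now gives
$$
v_\theta-v\sim V_0^{3/s}\rho_*^{3/s-2}\int_p\Psi(p^{-s}),
$$
and the integral is finite. This is (ii). For $3/2<s<2$, the same substitution in (20) gives the same formula for $v$ itself, with $x^2\Phi(x)$ in place of $\Psi$. This is (iii). ∎

Salt shortens the range of the force, but it does not remove the long-wavelength charge fluctuations written into the sequence. For $\alpha\le1/4$, the attraction produced by these fluctuations exceeds any two-body repulsion at low density.

## V. CONCLUSION

We have derived the weak-coupling free energy and density of a neutral PA in salt directly from its partition function. The result holds for each homogeneous neutral sequence and depends on it only through its pair correlations. It gives an exact $\theta$ line, a continuous collapse, and a class of sequences that salt does not dissolve.

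The result has three limitations. First, $N\to\infty$ is taken before $\epsilon\to0$. The transition is shown to be sharp only in this limit, and how small $\epsilon$ must be depends on the other parameters and on the sequence. Second, Theorem 2 fixes the density and volume of the collapsed state but not its shape, so we make no claim about the radius of gyration. Third, the charges are soft and $\ell_B\ll\sigma$, so Bjerrum pairing is negligible. The low-temperature extended state proposed in Ref. [3] is neither confirmed nor excluded.

## APPENDIX A: THE DETERMINANT BOUNDS

*Proof of Lemma 1.* We use the complex translation of McBryan and Spencer [18]. Related methods were applied to the DH limit in Refs. [10,11].

Let $\nu=\nu_0+t\nu_1$ and $\Sigma=\Sigma_0+t\Sigma_1$, and let $\langle\cdot\rangle_t$ be the average with the weight that defines $Y(\nu)$. Shift $\phi$ to $\phi+i\psi$, which moves the contour of a single Gaussian variable. Since $\operatorname{Re}\cos(x+ix')\le\cos x+\cosh x'-1$,
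$$
\langle\cos\phi(\zeta)\rangle_t\le\exp\Big[-\langle\zeta,\psi\rangle+\tfrac12\|\psi\|^2+\int(\cosh\langle\zeta',\psi\rangle-1)\,d\nu(\zeta')\Big].
$$
If $\|\psi\|\le\delta$, the last two terms sum to at most $\frac12(1+\delta^4)\langle\psi,(1+\Sigma)\psi\rangle$.

Take $\psi=(1+\Sigma)^{-1}\zeta/(1+\delta^4)$, and put $s=\langle\zeta,(1+\Sigma)^{-1}\zeta\rangle\le\delta^2$. Then
$$
1-\langle\cos\phi(\zeta)\rangle_t\ge1-e^{-s/[2(1+\delta^4)]}\ge\tfrac12(1-\delta^2)s .
$$
Integration against $\nu_1$ gives
$$
-\frac d{dt}\ln Y(\nu)\ge\tfrac12(1-\delta^2)\operatorname{tr}\Sigma_1(1+\Sigma)^{-1}=(1-\delta^2)\frac d{dt}D(\Sigma).
$$
It remains to integrate over $0\le t\le1$. ∎

*Proof of Lemma 2.* Both sides are continuous in the $L^1$ norms of $\rho$ and $V$, so we may take these functions to be continuous with compact support. The left side is then half the logarithm of the Fredholm determinant of a continuous kernel on a bounded set. This determinant is the limit of its discretizations on finite periodic lattices.

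Consider such a lattice with $n$ sites. By continuity we may assume that $V>0$. The Golden–Thompson inequality [19], $\operatorname{tr}e^{A+B}\le\operatorname{tr}e^Ae^B$ for Hermitian matrices, gives
$$
\ln\det(1+V\rho)=\int_0^\infty\frac{dt}t\operatorname{tr}\big[e^{-tV^{-1}}-e^{-t(V^{-1}+\rho)}\big]\ge\int_0^\infty\frac{dt}t\operatorname{tr}e^{-tV^{-1}}(1-e^{-t\rho}).
$$
Plane waves have constant modulus, so the last expression equals $n^{-1}\sum_{x,k}\ln[1+\rho(x)V(k)]$. This is a Riemann sum for the required integral. ∎

## APPENDIX B: THE TRIAL STATE

To prove Lemma 3, we bias each $\omega_j$ against the screened field of the earlier ones. This is a discrete version of the optimal drift in the control representation of Gaussian integrals [20].

Let $\Sigma_j$ be the covariance of $\xi_j$, and put $A_j=(1+\sum_{l>j}\Sigma_l)^{-1}$. Let $\vartheta=\sqrt\delta$, and let $T(x)$ be $x$ clipped to $[-\vartheta,\vartheta]$. We write $\mathbb E'$ for the average over $\omega_j$ alone, with its original law.

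Start from $h_0=0$. Given $\omega_1,\dots,\omega_{j-1}$, put $z_j=\langle h_{j-1},\xi_j\rangle$, and draw $\omega_j$ with density $1+t_j$ relative to its original law, where
$$
t_j=\mathbb E'T(z_j)-T(z_j),\qquad|t_j|\le2\vartheta .
$$
The conditional mean of $\xi_j$ is then $-\Sigma_jh_{j-1}+d_j$, where $d_j=\mathbb E'[\xi_j(z_j-T(z_j))]$. Let $\zeta_j$ be $\xi_j$ minus this mean, and set $h_j=h_{j-1}+A_j\zeta_j$. Denote the average in the resulting law by $\tilde{\mathbb E}$.

Since $A_j^{-1}=A_{j-1}^{-1}-\Sigma_j$, we have $A_j^{-1}h_j=A_{j-1}^{-1}h_{j-1}+\xi_j-d_j$. Summing over $j$ gives
$$
\sum_j\xi_j=h_J+d,\qquad d=\sum_jd_j .\tag{B1}
$$

*Energy and entropy.* The $\zeta_j$ are martingale differences with $\|\zeta_j\|\le2\delta$. Their conditional covariances are at most $(1+2\vartheta)\Sigma_j$. Hence
$$
\tilde{\mathbb E}\Big[\|h_J\|^2+\sum_j\langle h_{j-1},\Sigma_jh_{j-1}\rangle\Big]\le(1+2\vartheta)\sum_l\operatorname{tr}A_l\Sigma_l .
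$$
The operator $X_l=A_l^{1/2}\Sigma_lA_l^{1/2}$ is at most $\delta^2$, so $\operatorname{tr}X_l\le(1+\delta^2)\ln\det(1+X_l)$. These logarithms telescope to $2D(\Sigma)$.

The relative entropy of step $j$ is $\mathbb E'(1+t_j)\ln(1+t_j)$, which is at most $\frac12(1+K\vartheta)\langle h_{j-1},\Sigma_jh_{j-1}\rangle$. Therefore the total relative entropy $H_{\rm rel}$ satisfies
$$
\tfrac12\tilde{\mathbb E}\|h_J\|^2+H_{\rm rel}\le(1+K\vartheta)D(\Sigma).\tag{B2}
$$

*Clipping error.* We have
$$
A_l-A_{l-1}=A_l^{1/2}X_l(1+X_l)^{-1}A_l^{1/2}\ge\frac{A_l\Sigma_lA_l}{1+\delta^2},
$$
and so $\sum_lA_l\Sigma_lA_l\le1+\delta^2$. Fix a vector $\xi$ with $\|\xi\|\le\delta$. The martingale $M_j=\langle h_j,\xi\rangle$ has increments at most $2\delta^2$ and predictable variation $\langle M\rangle\le K\delta^2$. Burkholder's inequality [21] gives
$$
\tilde{\mathbb E}M_j^4\le K\,\tilde{\mathbb E}\big[\langle M\rangle^2+\max_l|M_l-M_{l-1}|^4\big]\le K\delta^4 .
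$$
Since $|z-T(z)|\le z^2/\vartheta$, expanding $\|d\|^2$ and using the Schwarz inequality gives
$$
\tilde{\mathbb E}\|d\|^2\le K\delta^4\vartheta^{-2}\Gamma .\tag{B3}
$$

*Conclusion.* Every conditional density is at most $1+2\vartheta$, so $\tilde{\mathbb E}U\le(1+2\vartheta)^2\mathbb EU$. By (B1) and $\tilde{\mathbb E}h_J=0$,
$$
\tilde{\mathbb E}\Big\|\mu+\sum_j\xi_j\Big\|^2\le(1+\vartheta)\big(\|\mu\|^2+\tilde{\mathbb E}\|h_J\|^2\big)+(1+\vartheta^{-1})\tilde{\mathbb E}\|d\|^2 .
$$
Lemma 3 now follows from (B2), (B3) and the Gibbs variational principle. ∎

## APPENDIX C: THE CHARGE COVARIANCE OF A STRAND

To prove Lemma 4, consider one strand and drop its index. Monomers $i$ and $i'$ are at times $t=i-\frac12$ and $t'=i'-\frac12$ in $(0,m)$. Write $h_x=h(\cdot-x)$, and let $H$ and $P_s$ be the multipliers $\hat h$ and $r^s$. Because $\hat h$ vanishes near $k=0$, $\|P_sh\|\le Ke^{-c_0s}$ for some $c_0>0$.

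For convolutions $F_1,F_2$ with kernels $f_1,f_2$, we use repeatedly the bound
$$
\|F_1\pi F_2\|_1\le\|f_1\|_{L^2}\|f_2\|_{L^2}\|\pi\|_{L^1}.
$$

*The mean.* Let $x$ and $x'$ be independent bridges with the same free endpoints. Then $x_i-x'_{i'}$ is a centered Gaussian with variance $a^2s$ per coordinate, where $s=t(1-t'/m)+t'(1-t/m)$. If both times are below $m/2$, then $s\ge(t+t')/2$, and a symmetric bound holds if both are above. Otherwise $s\ge m/4$. Summing $s^{-3/2}$ gives
$$
\sum_{i,i'}\mathbb E|F(x_i-x'_{i'})|\le K\|F\|_{L^1}m^{1/2}.\tag{C1}
$$
Taking $F=h*h$ shows that $B$ differs from $\sum_{i,i'}q_iq_{i'}T_{ii'}$ by at most $Km^{1/2}$ in mean trace norm, where $T_{ii'}=\mathbb E[h_{x_i}\otimes h_{x_{i'}}|y]$.

*The pairs.* For $n=i'-i\ge1$, we compare $T_{ii'}$ with $H\pi_iP_nH$. Given $x_i$ and $y$, the position $x_{i'}$ is Gaussian with variance
$$
a^2n\,\frac{m-t'}{m-t}\ge\frac{a^2}2\min(n,m-t').
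$$
Conditioning on $x_{i'}$ instead gives the same bound with $t$ in place of $m-t'$. Both operators therefore have trace norm at most $K(e^{-c_1n}+e^{-c_1(t+m-t')})$ for some $c_1>0$. The pairs with $n>n_0$ contribute at most $K(me^{-c_1n_0}+1)$.

For $n\le n_0$, the conditional law of $x_{i'}-x_i$ has mean relative entropy $\frac32\ln[(m-t)/(m-t')]$ with respect to its free law. By Pinsker's inequality,
$$
\mathbb E\|T_{ii'}-H\pi_iP_nH\|_1\le K\sqrt{n/(m-t')}\,.
$$
These pairs contribute at most $Kn_0^{3/2}m^{1/2}$. With $n_0=m^{1/4}$ we conclude that, up to $o(m)$ in mean trace norm and uniformly in the sequence,
$$
B\simeq H\Pi^{(0)}H+\sum_{n\ge1}\big(H\Pi^{(n)}P_nH+\text{adjoint}\big),\qquad\Pi^{(n)}=\sum_{i\le m-n}q_iq_{i+n}\pi_i .\tag{C2}
$$
The $n$th term has trace norm at most $Kme^{-c_0n}$. In the remaining steps it is therefore enough to treat each fixed $n$.

*The sequence.* The density $\pi_i$ is Gaussian with variance $a^2t(m-t)/m$, and its center moves by $(X_m-X_0)/m$ from one monomer to the next. Hence
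$$
\|\Pi(\cdot-z)-\Pi\|_{L^1}\le K|z|m^{1/2},\qquad\sum_i\mathbb E\|\pi_{i+1}-\pi_i\|_{L^1}\le Km^{1/2}.\tag{C3}
$$
The second bound lets us replace $q_iq_{i+n}$ by its average over $l$ consecutive sites:
$$
\mathbb E\|\Pi^{(n)}-\gamma_n\Pi\|_{L^1}\le\sum_i\Big|\frac1l\sum_{s<l}q_{i+s}q_{i+s+n}-\gamma_n\Big|+K_{l,n}\,m^{1/2}.
$$
Sum over the strands, divide by $N$, and let $N$, $m$ and $l$ tend to infinity in this order. The result is zero by (1). Thus $\Pi^{(n)}$ may be replaced by $\gamma_n\Pi$ in (C2).

*The commutators.* Let $P$ be a convolution with a Schwartz kernel $p$. The first bound in (C3) gives
$$
\|F_1(\Pi P-P\Pi)F_2\|_1\le K\int|p(z)|\,\|\Pi(\cdot-z)-\Pi\|_{L^1}\,dz\le K_p\,m^{1/2}.
$$
Applying this to each $P_n$ turns (C2) into $H\Pi SH$.

The function $S$ is smooth and positive for $k\neq0$. We may therefore apply the same bound to a smooth, compactly supported multiplier that equals $S^{1/2}$ on the support of $u$. This turns $H\Pi SH$ into $HS^{1/2}\Pi S^{1/2}H=G\Pi G$.

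Finally, (C3) gives $\|\chi*\Pi-\Pi\|_{L^1}\le Km^{1/2}$, which completes the proof of Lemma 4. ∎
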